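\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\setsep}{:\;}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Separated sets from pairs of open sets]{Separated sets of unit vectors in $\C(K)$\\ from pairs of open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46E15 (primary), 54D30, 54A25 (secondary)}
\keywords{$(1+)$-separated set, equilateral set, weight of a compact space}

\begin{abstract}
C\'uth, Kurka and Vejnar proved that the unit sphere of $\C(K)$ contains $w(K)$ vectors at mutual distances greater than $1$ whenever the weight $w(K)$ is at most continuum, and that for several classes of compacta all the distances can be made equal to $2$. We derive both theorems from one short lemma, in which a maximal separated family of functions produces a subbase for the topology. The proof also extends the first theorem to ccc compacta of any weight.
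\end{abstract}
\maketitle

A subset of a Banach space is \emph{$(1+)$-separated} if its distinct elements are at distance greater than $1$, and \emph{$2$-equilateral} if they are at distance exactly $2$. We look for large sets of these two kinds in the unit sphere of $\C(K)$, the space of real continuous functions on an infinite compact Hausdorff space $K$. Their size is bounded by the density of $\C(K)$, which is the weight $w(K)$.

For many nonmetrizable $K$, Mercourakis and Vassiliadis \cite{MV} found an uncountable $2$-equilateral set in the sphere. Koszmider \cite{Ko} showed that ZFC does not decide whether there always is one. Kania and Kochanek \cite{KK} proved that an uncountable $(1+)$-separated set exists for every nonmetrizable $K$, and that one of size $w(K)$ exists if $K$ is perfectly normal. They left the general case open.

\begin{question}\label{q:main}
Is there, for every $K$, a $(1+)$-separated set of $w(K)$ unit vectors in $\C(K)$?
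\end{question}

The purpose of this note is to give a simpler proof of the two main results of C\'uth, Kurka and Vejnar \cite[Theorems 1 and 2]{CKV}.

\begin{theorem}\label{t:one}
If $w(K)\leq\cc$, then the unit sphere of $\C(K)$ has a $(1+)$-separated subset of cardinality $w(K)$.
\end{theorem}

\begin{theorem}\label{t:two}
The unit sphere of $\C(K)$ has a $2$-equilateral subset of cardinality $w(K)$ in each of the following cases:
\begin{itemize}
\item[(1)] there are two disjoint homeomorphic closed subsets of $K$ of weight $w(K)$;
\item[(1')] $K$ is homogeneous, or is homeomorphic to a compact convex subset of a locally convex space;
\item[(2)] $K$ is a compact line, i.e.\ its topology is induced by a linear order.
\end{itemize}
\end{theorem}

The proofs in \cite{CKV}, the simplest we know of, treat the three main cases differently. Theorem~\ref{t:one} rests on a dichotomy concerning local maxima, one side of which produces a right-separated family indexed by an interval. In Theorem~\ref{t:two}(1), a $\frac32$-separated set is built and then made equilateral by a theorem of \cite{MV}. Compact lines are handled by left-separated sequences and a count of jumps.

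Here all three cases follow from Lemma~\ref{l:main}, and none of these tools is needed. As in \cite[Theorem 4.11]{KK} and \cite{CKV}, we take a maximal separated family within a suitable class of functions. The difference is that we do not ask the \emph{values} of the functions to separate points. We attach two disjoint \emph{open sets} to each function and let these separate points. Each case then reduces to one application of Urysohn's lemma. As a by-product, Question~\ref{q:main} has a positive answer for all ccc compacta (Corollary~\ref{c:ccc}), which we have not found in the literature.

Besides the use of maximal families, we take three ideas from \cite{CKV}: shifting the level at which a function changes sign, using the second copy in (1) to control the first, and reducing (1') to (1). Pairs of disjoint closed sets were used to describe $2$-equilateral sets in \cite{MV}.

\section{Preliminaries}

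Throughout, $K$ is an infinite compact Hausdorff space and $S$ is the unit sphere of $\C(K)$. The weight of a space is the least cardinality of a base, and $\cc$ is the cardinality of the real line. We use the standard fact that a Hausdorff topology coarser than a compact topology is equal to it \cite[Corollary 3.1.14]{En}.

\begin{lemma}\label{l:main}
Let $L\subset K$ be infinite and closed, and let open subsets $U_g,V_g$ of $L$ be assigned to each $g\in S$. Suppose that for any two distinct points of $L$, named $x$ and $y$ in a suitable order, there is $f\in S$ such that
\begin{itemize}
\item[(a)] $U_f\cap V_f=\emptyset$;
\item[(b)] $x\in U_g$ and $y\in V_g$ for all $g\in S$ with $\|f-g\|\leq 1$.
\end{itemize}
Then $S$ has a $(1+)$-separated subset of cardinality $w(L)$. If {\rm(b)} holds for all $g\in S$ with $\|f-g\|<2$, then this subset can be taken $2$-equilateral.
\end{lemma}

\begin{proof}
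By Zorn's lemma, the set $\{g\in S\setsep U_g\cap V_g=\emptyset\}$ has a maximal $(1+)$-separated subset $\F$. Let $x,y,f$ be as in the statement. By (a) and maximality, some $g\in\F$ satisfies $\|f-g\|\leq1$. By (b), $U_g$ and $V_g$ are disjoint neighborhoods of $x$ and $y$. Hence the sets $U_g,V_g$ with $g\in\F$ generate a Hausdorff topology on $L$, which by compactness is the original one. So their finite intersections form a base of the infinite space $L$. It follows that $\F$ is infinite and $|\F|\geq w(L)$.

For the last assertion, take $\F$ maximal $2$-equilateral instead. As distances in $S$ are at most $2$, maximality now gives $g\in\F$ with $\|f-g\|<2$, and the rest is unchanged.
\end{proof}

\section{Sets separated by more than 1}

The next result implies Theorem~\ref{t:one}, since in case (i) we may pass to a subset of cardinality $w(K)\leq\cc$. It also contains the dichotomy of \cite[Theorem 6]{CKV}.

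\begin{theorem}\label{t:cell}
{\rm(i)} If $K$ has $\cc$ pairwise disjoint nonempty open subsets, then $S$ has a $2$-equilateral subset of cardinality $\cc$.

{\rm(ii)} Otherwise, $S$ has a $(1+)$-separated subset of cardinality $w(K)$.
\end{theorem}

\begin{proof}
(i) For each of the open sets, take a function in $S$ equal to $1$ at one of its points and to $-1$ on its complement.

(ii) We apply Lemma~\ref{l:main} with $L=K$ and
\[
U_g=\Int\{g\geq0\},\qquad V_g=\Int\{g\leq0\}.
\]
Given $x\neq y$, choose $h\in\C(K)$ with $h(x)=2$ and $h(y)=-2$. The open sets $\Int\{h=t\}$, $t\in(-1,1)$, are pairwise disjoint, so one of them is empty. For this $t$ put
\[
f=\max\{-1,\min\{1,h-t\}\}.
\]
Then $U_f\cap V_f=\Int\{h=t\}=\emptyset$, which is (a). Moreover, $f=1$ near $x$ and $f=-1$ near $y$. So $\|f-g\|\leq1$ forces $g\geq0$ near $x$ and $g\leq0$ near $y$, which is (b).
\end{proof}

Recall that a space is \emph{ccc} if every family of pairwise disjoint open subsets is countable. Part (ii) puts no bound on the weight, so we also get the following.

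\begin{corollary}\label{c:ccc}
If $K$ is ccc, then $S$ has a $(1+)$-separated subset of cardinality $w(K)$.
\end{corollary}

\section{Equilateral sets}

We now prove Theorem~\ref{t:two} from the second assertion of Lemma~\ref{l:main}. Note that if $f,g\in S$ and $\|f-g\|<2$, then
\begin{equation}\label{e:close}
g>-1\ \text{ on }\{f=1\},\qquad g<1\ \text{ on }\{f=-1\}.\tag{$*$}
\end{equation}

\subsection{Two disjoint copies}

\begin{proof}[Proof of Theorem~\ref{t:two}(1)]
Let $L\subset K$ be closed with $w(L)=w(K)$, and let $\varphi:L\to K\setminus L$ be a homeomorphic embedding. Put
\[
U_g=\{z\in L\setsep g(z)>-1\},\qquad V_g=\{z\in L\setsep g(\varphi(z))<1\}.
\]
Given $x\neq y$ in $L$, choose disjoint open sets $U\ni x$ and $V\ni y$ in $L$. By Urysohn's lemma there is $f\in S$ with
\[
f=1\ \text{ on }\{x\}\cup\varphi(L\setminus V),\qquad f=-1\ \text{ on }(L\setminus U)\cup\{\varphi(y)\},
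\]
as these two sets are closed and disjoint. Then $U_f\subset U$ and $V_f\subset V$, which gives (a). Since $f(x)=1$ and $f(\varphi(y))=-1$, condition (b) follows from \eqref{e:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}(1')]
We check that (1) holds. If $K$ is homogeneous, take a homeomorphism $\varphi$ of $K$ which moves some point, and a closed neighborhood $L$ of that point so small that $L\cap\varphi(L)=\emptyset$. By homogeneity and compactness, $K$ is covered by finitely many open sets homeomorphic to $\Int L$. Hence $w(L)=w(K)$.

If $K$ is convex, take a continuous real linear functional $\ell$ which is not constant on $K$. Let it attain its minimum $m$ on $K$ at $a$ and its maximum $M$ at $b$. The subsets $\frac23a+\frac13K$ and $\frac23b+\frac13K$ of $K$ are homeomorphic to $K$. They are disjoint, because $\ell\leq\frac23m+\frac13M$ on the first and $\ell\geq\frac13m+\frac23M$ on the second.
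\end{proof}

\subsection{Compact lines}

\begin{proof}[Proof of Theorem~\ref{t:two}(2)]
Take $L=K$ and
\[
U_g=\{z\setsep g<1\text{ on }(\leftarrow,z]\},\qquad V_g=\{z\setsep g>-1\text{ on }[z,\rightarrow)\}.
\]
These sets are open: $U_g$ is either $K$ or the ray $(\leftarrow,\min g^{-1}(1))$, and $V_g$ is either $K$ or the ray $(\max g^{-1}(-1),\rightarrow)$.

Given $x<y$, choose distinct points $u>x$ and $v<y$ such that $(\leftarrow,u)\cap(v,\rightarrow)=\emptyset$. If $(x,y)$ has at least two points, any $u<v$ in $(x,y)$ will do. Otherwise let $v=x$ and let $u$ be the immediate successor of $x$. By Urysohn's lemma there is $f\in S$ with
\[
f=1\ \text{ on }\{u\}\cup[y,\rightarrow),\qquad f=-1\ \text{ on }(\leftarrow,x]\cup\{v\}.
\]
Then $U_f\subset(\leftarrow,u)$ and $V_f\subset(v,\rightarrow)$, which gives (a). Since $f=-1$ on $(\leftarrow,x]$ and $f=1$ on $[y,\rightarrow)$, condition (b) follows from \eqref{e:close}.
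\end{proof}

\section{Remarks and questions}

In the proof of Theorem~\ref{t:cell}(ii), the maximal family is taken among all functions in $S$ with nowhere dense zero set. In \cite{CKV} it is taken in the smaller class of functions for which $0$ is not a local maximum value. The following example shows why the larger class is available only after passing from values to open sets.

\begin{example}
Let $K=[-1,1]\times\{0,1\}$ with the lexicographic order, and put $x=(0,1)$, $y=(0,0)$ and $g(t,i)=t$. Let $f=1$ on $[x,\rightarrow)$ and $f=-1$ on $(\leftarrow,y]$. The zero set of $g$ is nowhere dense and $g(x)=g(y)$, yet $\|f-g\|=1$. So an argument based on values, which needs $\|f-g\|>1$ in this situation, has to exclude $g$. For us $g$ causes no difficulty, because $\Int\{g\geq0\}=[x,\rightarrow)$ and $\Int\{g\leq0\}=(\leftarrow,y]$ separate $x$ from $y$.
\end{example}

We do not settle Question~\ref{q:main}. By Theorem~\ref{t:cell}, the first remaining case is the following.

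\begin{question}
Suppose that $w(K)=\cc^+$ and that $K$ has $\cc$ pairwise disjoint nonempty open subsets. Must $S$ have a $(1+)$-separated subset of cardinality $\cc^+$?
\end{question}

\end{document}
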